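\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{defn}{Definition}
\newtheorem{hyp}{Hypothesis}

\DeclareMathOperator{\samp}{sc}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\agr}{agr}
\newcommand{\scz}{\samp_{\varepsilon,\delta}}
\newcommand{\epz}{\varepsilon}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\uni}{\mathcal{U}}
\newcommand{\db}{\mathcal{D}}
\newcommand{\avgdb}{\overline{\db}}
\newcommand{\quer}{\mathcal{Q}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ip}[2]{\langle #1, #2\rangle}

\title{The Sample Complexity of Approximate Differential Privacy\\ is Hard to Approximate}
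\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of determining how many records are needed to answer a given workload of $m$ counting queries over a universe $\uni$ with average error $\alpha$, under approximate differential privacy. The known efficiently computable estimates that apply to all workloads and all database sizes lose a power of $\log|\uni|$, which can be a power of $m$. We show that such a loss is necessary. Unless 3SAT on $k$ clauses has a randomized algorithm with running time $2^{k^{1-\Omega(1)}}$, no algorithm running in time polynomial in $m$ and $|\uni|$ can tell workloads of sample complexity about $m^{\gamma}$ from workloads of sample complexity at least $m^{1/2-\gamma}$, for any $\gamma>0$. This holds even if a polynomially larger error is allowed in the second case. The gap is essentially the largest possible, since the Gaussian mechanism uses about $\sqrt m$ records.

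We also show, unconditionally, that Gaussian width does not determine the sample complexity at constant error. There are workloads that need $\Omega(\sqrt m)$ records, although the widths of all linear images of their sensitivity polytopes certify only a bound independent of $m$.
\end{abstract}

\section{Introduction}

Some collections of statistics can be released privately from a small database, and others cannot. A basic goal in the theory of differential privacy is to read off from the statistics how large the database has to be. For pure and for concentrated differential privacy, packing numbers answer this question, up to factors that depend only on the accuracy~\cite{BBNS19}. In this work we show that approximate differential privacy, the most widely used form of the definition, admits no efficiently computable answer of this kind.

A \emph{database} of size $n$ is a sequence $\db=(x_1,\ldots,x_n)$ of \emph{records} from a finite universe $\uni$. Two databases are \emph{neighboring} if they differ in one record.

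\begin{defn}[\cite{DMNS06}]
A randomized algorithm $\alg$ is \emph{$(\epz,\delta)$-differentially private} if $\Pr[\alg(\db)\in S]\le e^{\epz}\,\Pr[\alg(\db')\in S]+\delta$ for all neighboring $\db,\db'$ and all measurable sets $S$ of outputs.
\end{defn}

A \emph{workload} $\quer$ is a list of $m$ \emph{counting queries} $\psi_1,\ldots,\psi_m\colon\uni\to\{-1,1\}$. (Using the range $\{0,1\}$ instead halves all errors.) It is given by its truth table, which has size $N=m|\uni|$. We associate with each record the unit vector
\[
v_x=\frac{1}{\sqrt m}\bigl(\psi_1(x),\ldots,\psi_m(x)\bigr).
\]
Answering the workload then amounts to estimating the mean $\avgdb=\frac1n\sum_i v_{x_i}$. The \emph{average error} of a mechanism $\alg$ is $\max_{\db}(\E\|\alg(\db)-\avgdb\|_2^2)^{1/2}$, which is the root mean squared error per query. The \emph{sample complexity} $\scz(\quer,\alpha)$ is the least $n$ for which some $(\epz,\delta)$-differentially private mechanism has average error at most $\alpha$ on databases of size $n$.

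Kattis and Nikolov~\cite{KN17} asked whether $\scz(\quer,\alpha)$ can be characterized by a natural property of $\quer$, and whether one can recognize when a simple mechanism is nearly optimal. Two general upper bounds are known. The Gaussian mechanism needs $O(\sqrt{m\log(1/\delta)}/(\epz\alpha))$ records, and the projection mechanism~\cite{NTZ13} needs $O(\sqrt{\log|\uni|\log(1/\delta)}/(\epz\alpha^2))$. In addition, the optimal error for a given $n$ can be approximated in polynomial time within a factor $O(\log n\cdot(\log|\uni|\log(1/\delta))^{1/4})$~\cite{Nik15}. Since $\log|\uni|$ can be as large as $m$, the main difficulty has been to remove the dependence on the universe.

We show that this cannot be done, under the following assumption.

\begin{hyp}\label{hyp}
For no $\beta<1$ is there a bounded-error randomized algorithm that decides satisfiability of 3CNF formulas with $k$ clauses in time $2^{O(k^\beta)}$.
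\end{hyp}

This is the randomized form of the \emph{weak} exponential time hypothesis, as used for example in~\cite{Bar26}. Unlike the original exponential time hypothesis, whose refutation has recently been announced (see~\cite{MIT26}), it is compatible with algorithms that run in time $2^{o(k)}$. Our main result follows.

\begin{theorem}\label{thm:main}
Assume Hypothesis~\ref{hyp}. For every $\gamma\in(0,1/4)$ there is a $c>0$ with the following property. No randomized algorithm running in time $\exp((\log N)^{1+c})$ can distinguish the two cases below, given a workload $\quer$ of $m$ counting queries with $\log|\uni|\le m$ and a number $\alpha\ge m^{-\gamma}$.
\begin{enumerate}
\item (Easy) For all $0<\epz\le1$ and $0<\delta\le1/4$, and an absolute constant $C$,
\[
\scz(\quer,\alpha)\le m^{\gamma}\Bigl(\frac{\log(1/\delta)}{\epz}\Bigr)^{C}.
\]
\item (Hard) For all $0<\epz\le 1$ and $0\le\delta\le\epz/m$,
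\[
\scz(\quer,m^{c}\alpha)\ge \frac{m^{1/2-\gamma}}{\epz}.
\]
\end{enumerate}
\end{theorem}

To interpret the theorem, take $\epz=1$ and $\delta=1/m$. Then, for every $\gamma>0$, the sample complexity cannot be approximated in polynomial time within $m^{1/2-\gamma}$, or within $(\log|\uni|)^{1/2-\gamma}$, even with polynomial slack in the error. The exponent $1/2$ is the best possible in this range of $\alpha$, because of the Gaussian mechanism. Thus it is hard to tell whether that mechanism is nearly optimal for a workload or nearly as wasteful as it can be.

The mechanism in the easy case works for all larger $n$ as well. It follows that the optimal error for a given $n$ cannot be approximated within $(\log|\uni|)^{c'}\,\mathrm{polylog}(m,n)$, for some absolute $c'>0$. So a power of $\log|\uni|$, as in~\cite{NTZ13,Nik15}, must appear in the approximation ratio of any efficiently computable bound that is otherwise polylogarithmic. In contrast, under concentrated differential privacy the sample complexity of the same workloads can be efficiently approximated within $\tilde O(1/\alpha)=\tilde O(m^\gamma)$, with constant slack in the error~\cite{BBNS19}.

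One may still hope for a geometric characterization that is not efficiently computable. The \emph{sensitivity polytope} of $\quer$, in our normalization, is $K=\conv\{\pm v_x:x\in\uni\}$. The \emph{Gaussian mean width} of a compact set $S$ is $\ell^*(S)=\E\max_{v\in S}\ip{g}{v}$, where $g$ is a standard Gaussian vector. The lower bounds in~\cite{KN17} come from projections of $K$ that contain a large ball, and therefore have large width. Our second result shows, with no assumption, that such bounds can miss almost all of the sample complexity at constant error. Below, $\|T\|$ and $\|T\|_F$ are the operator and Frobenius norms.

\begin{theorem}\label{thm:width-fails}
For every sufficiently large integer $J$ and every $d\ge1$, there is a workload $\quer$ of $m=dJ^4$ parity queries on $\{-1,1\}^d$ whose sensitivity polytope $K$ satisfies
\begin{equation}\label{eq:small-width}
\ell^*(TK)\le \frac{6}{\sqrt J}\|T\|_F+J^2\|T\|\qquad\text{for every linear map }T,
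\end{equation}
and yet $\scz(\quer,1/10)\ge J^{-3J}\sqrt m/\epz$ for all $0<\epz\le1$ and $\delta\le\epz/\sqrt m$.
\end{theorem}

The geometric lower bound of~\cite{KN17} is proportional to $\rho\sqrt k$, where some $k$-dimensional projection of $K$ contains a ball of radius $\rho\ge10\alpha$. For $\alpha\ge6/\sqrt J$, inequality~\eqref{eq:small-width} forces $\rho\sqrt k\le4J^2$. For fixed $J$ that bound is therefore independent of $m$, while the true sample complexity is $\Omega(\sqrt m)$.

Both theorems concern average error, and they leave two possibilities open. Theorem~\ref{thm:main} does not exclude an efficient mechanism that is nearly optimal but whose error cannot be efficiently estimated. Theorem~\ref{thm:width-fails} does not exclude a characterization by widths that loses a factor $\mathrm{polylog}(m)$ in $\alpha$.

We end this section with an outline of the proof of Theorem~\ref{thm:main}. We encode a satisfying assignment as a tuple of low-degree polynomials over a finite field $\F_q$. A record consists of a hypersurface, taken from a random family of $2^b$ hypersurfaces, together with a claimed restriction of the polynomials to it. A restriction is polynomially shorter than an assignment, so all records can be listed in time $2^{k^{1-\Omega(1)}}$. Two records are noticeably correlated when they agree on the intersection of their hypersurfaces. We label the hypersurfaces by the vertices of the $b$-dimensional cube. A satisfying assignment gives one record for each label, all correlated with each other. This makes a linear image of $K$ wide, and a fingerprinting argument gives a lower bound of about $\sqrt b$.

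The harder direction is to design a mechanism when the formula is unsatisfiable. A low-degree testing argument shows that records spread over many hypersurfaces have a mean close to zero, so they can be ignored. However, exponentially many records share each hypersurface, and they are correlated in complicated ways. We avoid classifying these correlations. By the Lang--Weil estimate, each of them is close to an integer multiple of $1/q$. Rounding therefore produces Boolean classes that have a margin at \emph{every} point, and hence small Littlestone dimension. Results from private learning then give a mechanism whose sample complexity does not depend on the number of possible records.

\subsection{Prior Work}

The geometric study of optimal mechanisms began with Hardt and Talwar~\cite{HT10}, for pure differential privacy. For approximate differential privacy, Nikolov, Talwar, and Zhang~\cite{NTZ13} and Nikolov~\cite{Nik15} gave the approximations mentioned above. When the error is small enough, factorization norms characterize the sample complexity~\cite{NTZ13,ENU20}.

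The works closest to ours are those that try to remove the dependence on $|\uni|$ at larger error. Kattis and Nikolov~\cite{KN17} proved lower bounds from Gaussian width. B{\l}asiok, Bun, Nikolov, and Steinke~\cite{BBNS19} characterized the sample complexity at constant error under concentrated differential privacy, as a step toward a question of Vadhan~\cite[Open Problem 5.25]{Vad17}. Lyu and Talwar~\cite{LT24} determined the sample complexity of random workloads, and found that approximate privacy can be much cheaper there than concentrated privacy. They left the case of a general workload open. Our mechanism discards rare labels in the same way that theirs discards rare records.

The classical hardness results for query release~\cite{DNRRV09,Ull13} concern running times polynomial in $\log|\uni|$, whereas we allow time polynomial in $|\uni|$. Reductions of subexponential size have been used for other problems solvable in quasipolynomial time, such as free games~\cite{AIM14} and the VC and Littlestone dimensions~\cite{MR17}. Hopkins and Li~\cite{HL19} proved hardness for the related task of certifying that no large subset of a point set has a far-away mean.

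Several ingredients of our proofs are adapted from earlier work. Section~\ref{sect:lb} is a Gaussian version of the fingerprinting method~\cite{BUV14,DSSUV15,LT24}. The arithmetization in Lemma~\ref{lm:arith} is the standard one for short proofs~\cite{BFLS91,PS94,BS08}. The moment calculation in Lemma~\ref{lm:views} follows the method of~\cite{BHL12}. The idea that a consistency graph is nearly transitive is due to Raz and Safra~\cite{RS97}.

\section{Preliminaries}

We write $C$ for absolute constants, which may differ between occurrences, and $B_2^m$ for the Euclidean unit ball in $\R^m$. We always assume $0<\epz\le1$, and in upper bounds we assume $0<\delta\le1/4$. For a compact set $S\subseteq B_2^m$, the \emph{mean point problem} has universe $S$ and $v_x=x$. We denote its sample complexity by $\scz(S,\alpha)$. Thus $\scz(\quer,\alpha)=\scz(\{v_x:x\in\uni\},\alpha)$.

\subsection{Gaussian Space}

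For a bounded measurable map $F\colon\R^b\to\R^m$ and a standard Gaussian $g\in\R^b$, let $W(F)=\|\E[F(g)g^{\top}]\|_F$. The first statement below is the Cauchy--Schwarz inequality. The other two hold because $W(F)^2$ is the weight of the degree one part in the Hermite expansion of $F$.

\begin{fact}\label{fact:hermite}
For every linear $T\colon\R^m\to\R^b$ we have $\E\ip{g}{TF(g)}\le\|T\|_FW(F)$. Moreover, $W(F)^2\le\E\|F(g)\|_2^2$, and $W(F)^2\le2\,\E\ip{F(g)}{F(\tilde g)}$, where $\tilde g$ is a standard Gaussian that is $\frac12$-correlated with $g$.
\end{fact}

\begin{fact}[\cite{Bor82}; Reverse Hypercontractivity]\label{fact:reverse}
If $z,z'$ are $\rho$-correlated standard Gaussian vectors, $|\rho|<1$, and $A$ is measurable, then $\Pr[z\in A,\ z'\in A]\ge\Pr[z\in A]^{2/(1-|\rho|)}$.
\end{fact}

\subsection{Polynomials over Finite Fields}

By the Schwartz--Zippel lemma, a nonzero polynomial of total degree $d$ vanishes on at most a $d/q$ fraction of $\F_q^r$. We also need the following explicit form of the Lang--Weil estimate. A polynomial is \emph{absolutely irreducible} if it is irreducible over the algebraic closure.

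\begin{theorem}[\cite{CM06}]\label{thm:langweil}
Consider polynomials over $\F_q$ in $r\ge2$ variables, of total degree at most $d$.
\begin{enumerate}
\item Polynomials with no common factor have at most $d^2q^{r-2}$ common zeros in $\F_q^r$.
\item An irreducible polynomial that is not absolutely irreducible has at most $d^2q^{r-2}$ zeros.
\item The number of zeros of an absolutely irreducible polynomial differs from $q^{r-1}$ by at most $d^2q^{r-3/2}+5d^{13/3}q^{r-2}$.
\end{enumerate}
\end{theorem}

\subsection{Known Mechanisms}

We use the basic composition theorem: the parameters $\epz$ and $\delta$ add up when mechanisms are run one after another, even adaptively.

A count can be released privately by adding truncated Laplace noise of magnitude $O(\log(1/\delta)/\epz)$~\cite{GDGK20}. Replacing a record changes at most two counts of a histogram. Adding such noise to every count and applying a threshold gives the following.

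\begin{fact}[Frequent Labels]\label{fact:heavy}
Suppose each record carries a label from a finite set, and $n\ge C\log(1/\delta)/(\epz\tau)$. There is an $(\epz,\delta)$-differentially private algorithm that outputs a set of labels which always contains every label of frequency at least $\tau$ in the database, and no label of frequency less than $\tau/2$.
\end{fact}

The \emph{Littlestone dimension} of a class of Boolean functions is its optimal mistake bound in online learning~\cite{Lit88}. The \emph{dual} class is obtained by exchanging the roles of functions and points. The next theorem is due to Ghazi, Golowich, Kumar, and Manurangsi, building on Bousquet, Livni, and Moran.

\begin{theorem}[\cite{GGKM21,BLM20}; Sanitization]\label{thm:sanitize}
Let $\mathcal H$ be a class of functions $\uni\to\{0,1\}$ such that $\mathcal H$ and its dual have Littlestone dimension at most $L$, and let $0<\beta\le1/2$. For some $n_0\le(L\log(1/\delta)/(\beta\epz))^C$, there is an $(\epz,\delta)$-differentially private algorithm on databases of size $n_0$ that, with probability at least $1-\beta$, estimates the database average of every function in $\mathcal H$ to within $\beta$.
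\end{theorem}

After clipping the estimates to $[0,1]$, the expected maximum error is at most $2\beta$. For any $n\ge n_0/\beta$, we can split the database into blocks of size $n_0$, discard the remainder, and average the estimates from the blocks. This is still $(\epz,\delta)$-differentially private, and has expected maximum error at most $3\beta$.

\section{A Gaussian Width Lower Bound}\label{sect:lb}

In this section we prove the lower bound used for the hard case of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:width}
Let $S\subseteq B_2^m$ be compact, and let $T\colon\R^m\to\R^b$ be a nonzero linear map. If $0<\alpha\le\ell^*(TS)/(2\|T\|_F)$ and $\delta\le\epz\alpha/\sqrt m$, then
\[
\scz(S,\alpha)\ge\frac{\ell^*(TS)}{30\,\epz\alpha\|T\|}.
\]
\end{theorem}

When $T$ is the identity, this removes the factors $(\log 2m)^2$ from the mean point lower bound of~\cite{KN17}, although it does not recover their factor $\sqrt{\log(1/\delta)}$. We isolate the main step, since we need it again in the next section.

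\begin{lemma}\label{lm:finger}
Let $\omega,\zeta_1,\ldots,\zeta_n$ be independent standard Gaussians in $\R^b$, let $\nu>0$, and let $x\colon\R^b\to\uni$ be measurable. Let $\db$ consist of the records $x(\omega+\nu\zeta_i)$. Suppose $\alg$ is $(\epz,\delta)$-differentially private with values in $B_2^m$, and $\E\|\alg(\db)-\theta(\db)\|_2^2\le\alpha^2$ for some function $\theta$ with values in $B_2^m$. Then, for every linear $T\colon\R^m\to\R^b$,
\[
\E\ip{\omega}{T\alg(\db)}\le\frac n\nu\bigl(2\epz\alpha\|T\|+4\delta\|T\|_F\bigr).
\]
\end{lemma}

\begin{proof}
The Gaussian vector $\omega-\frac1\nu\sum_i\zeta_i$ is uncorrelated with every $\omega+\nu\zeta_i$, so it is independent of $\db$. Hence
\[
\E\ip{\omega}{T\alg(\db)}=\frac1\nu\sum_{i=1}^n\E\ip{\zeta_i}{T\alg(\db)}.
\]
Fix $i$, and form $\db'$ by replacing $\zeta_i$ with an independent copy. Define
\[
Z=\ip{\zeta_i}{T(\alg(\db)-\theta(\db'))},\qquad Z'=\ip{\zeta_i}{T(\alg(\db')-\theta(\db'))}.
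\]
Since $\zeta_i$ is independent of $\db'$, the $i$-th term of the sum equals $\E Z$. For the same reason, $\E Z'=0$ and $\E|Z'|\le\alpha\|T\|$.

Now condition on all the Gaussians. The databases are neighboring, and $|Z|,|Z'|\le B$, where $B=2\|T^{\top}\zeta_i\|_2$. Integrating the privacy inequality over level sets gives $\E Z_+\le e^\epz\E Z'_++\delta B$ and $\E Z_-\ge e^{-\epz}\E Z'_--\delta B$ for the positive and negative parts. Thus $\E Z\le\E Z'+2\epz\E|Z'|+2\delta B$. The lemma follows by removing the conditioning, because $\E B\le2\|T\|_F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Let $\alg$ have error at most $\alpha$ on databases of size $n$. Projecting its output onto $B_2^m$ does not increase the error. Apply Lemma~\ref{lm:finger} with $\nu=1$, with $\theta(\db)=\avgdb$, and with $x(g)$ a maximizer of $\ip{g}{Tx}$ over $S$.

The vector $g_i=\omega+\zeta_i$ has covariance $2I$, and $\E[\omega\mid g_i]=g_i/2$. Therefore $\E\ip{\omega}{T\avgdb}=\ell^*(TS)/\sqrt2$. By the Cauchy--Schwarz inequality,
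\[
\E\ip{\omega}{T\alg(\db)}\ge\frac{\ell^*(TS)}{\sqrt2}-\alpha\|T\|_F\ge\frac{\ell^*(TS)}{5}.
\]
Since $\|T\|_F\le\sqrt m\|T\|$, the lemma bounds the left side by $6n\epz\alpha\|T\|$.
\end{proof}

\section{Hard Workloads of Small Gaussian Width}

In this section we prove Theorem~\ref{thm:width-fails}. The workload looks at the Hamming cube at $J$ well-separated scales. We will see that only about one scale can contribute to the width of a linear image. An accurate mechanism, on the other hand, must locate a cluster of records at least at the coarsest scale.

Let $\Delta(u,u')\in[0,1]$ be the normalized Hamming distance on $\{-1,1\}^d$, and set $t_j=J^{2j}$ for $1\le j\le J$. Consider a random parity $\psi$ that includes each coordinate independently with probability $(1-e^{-t_j/d})/2$. It satisfies $\E\,\psi(u)\psi(u')=e^{-t_j\Delta(u,u')}$. For each $j$ we sample $dJ^3$ such parities, and let $\phi_j(u)$ be the vector of their values at $u$, scaled to unit length. By Hoeffding's inequality,
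\begin{equation}\label{eq:scales}
\bigl|\ip{\phi_j(u)}{\phi_j(u')}-e^{-t_j\Delta(u,u')}\bigr|\le\frac1J\qquad\text{for all }j,u,u',
\end{equation}
except with probability $2J4^de^{-dJ/2}<1$. We fix parities that satisfy~\eqref{eq:scales}, and let $\quer$ consist of all of them. Then $v_u=J^{-1/2}(\phi_1(u),\ldots,\phi_J(u))$.

The next lemma says that if correlated inputs often have nearby images, then so do independent inputs.

\begin{lemma}\label{lm:two-step}
Let $u\colon\R^b\to\{-1,1\}^d$ be measurable, let $X\subseteq\{-1,1\}^d$, and let $R\ge0$. Let $g,\tilde g$ be $\frac12$-correlated standard Gaussians, and let $g'$ be a standard Gaussian independent of $g$. Then
\[
\Pr\bigl[u(g)\in X,\ \Delta(u(g),u(\tilde g))\le R\bigr]^3\le\Pr\bigl[u(g)\in X,\ \Delta(u(g),u(g'))\le2R\bigr].
\]
\end{lemma}

\begin{proof}
Let $z,z'$ be $(-\frac13)$-correlated standard Gaussians, independent of $\tilde g$. We may take $g=\frac12\tilde g+\frac{\sqrt3}2z$ and $g'=\frac12\tilde g+\frac{\sqrt3}2z'$, since these two vectors are uncorrelated. Given $\tilde g$, let $A$ be the set of $z$ for which the event on the left occurs. If both $z$ and $z'$ lie in $A$, then the event on the right occurs. The lemma follows from Fact~\ref{fact:reverse} and Jensen's inequality.
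\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width-fails}]
We first prove~\eqref{eq:small-width}. Let $\sigma(g)v_{u(g)}$, with $\sigma(g)\in\{-1,1\}$, maximize $\ip{g}{Tv}$ over $v\in K$. Let $\mu$ be the distribution of $u(g)$. For each $u$, let $R(u)$ be the least radius of a closed ball around $u$ whose $\mu$-measure is at least $J^{-3}$. We say that, at scale $j$, the point $u$ is
\[
\text{\emph{heavy} if }R(u)\le\frac1{Jt_j},\qquad\text{\emph{light} if }R(u)>\frac{2\ln J}{t_j},\qquad\text{and \emph{critical} otherwise.}
\]
Since $t_{j+1}=J^2t_j$, each $u$ is critical at no more than one scale.

For each $j$, choose a maximal set of heavy points with pairwise distances greater than $2/(Jt_j)$, and call them centers. There are at most $J^3$ centers. Every heavy $u$ is within distance $2/(Jt_j)$ of a center $c_j(u)$, so~\eqref{eq:scales} gives $\|\phi_j(u)-\phi_j(c_j(u))\|_2^2\le6/J$.

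We now write $\sigma(g)v_{u(g)}=F_1(g)+F_2(g)+F_3(g)+F_4(g)$ by splitting each block $\phi_j(u)$, where $u=u(g)$. If $u$ is heavy at scale $j$, then $\phi_j(c_j(u))$ goes to $F_1$ and $\phi_j(u)-\phi_j(c_j(u))$ goes to $F_2$. If $u$ is critical, the whole block goes to $F_3$. If $u$ is light, it goes to $F_4$. In all cases we keep the factor $\sigma(g)J^{-1/2}$.

The map $F_1$ takes values in the unit ball of a fixed subspace of dimension at most $J^4$. Hence $\E\ip{g}{TF_1(g)}\le J^2\|T\|$. By Fact~\ref{fact:hermite}, we have $W(F_2)^2\le6/J$ and $W(F_3)^2\le1/J$.

To handle $F_4$, apply Lemma~\ref{lm:two-step} with $R=(\ln J)/t_j$ and with $X$ the set of points that are light at scale $j$. The right side is at most $J^{-3}$ by the definition of a light point. So, with probability at least $1-1/J$, either $u(g)$ is not light or $\Delta(u(g),u(\tilde g))>R$. In the second case,~\eqref{eq:scales} gives $|\ip{\phi_j(u(g))}{\phi_j(u(\tilde g))}|\le2/J$. Averaging over $j$, we get $\E\ip{F_4(g)}{F_4(\tilde g)}\le3/J$, and therefore $W(F_4)^2\le6/J$. Adding the four contributions proves~\eqref{eq:small-width}, because $1+2\sqrt6<6$.

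We turn to the lower bound. It follows from~\eqref{eq:scales} that
\begin{equation}\label{eq:distances}
\Delta(u,u')-\frac2J\le\|v_u-v_{u'}\|_2^2\le2t_J\Delta(u,u')+\frac2J.
\end{equation}
Let $\alg$ have error at most $1/10$ on databases of size $n$. Set $\nu=1/(Jt_J)$, and let $\db$ consist of the records $u_i=\sign(\omega+\nu\zeta_i)$, where $\omega,\zeta_i$ are independent standard Gaussians in $\R^d$. Let $u^*=\sign(\omega)$. Then $\E\Delta(u_i,u^*)=\arctan(\nu)/\pi\le\nu/2$. By~\eqref{eq:distances} and convexity, $\E\|\avgdb-v_{u^*}\|_2^2\le3/J$.

Let $\hat u$ minimize $\|v_{\hat u}-\alg(\db)\|_2$, so that $\|v_{\hat u}-v_{u^*}\|_2\le2\|\alg(\db)-v_{u^*}\|_2$. For large $J$,
\[
\E\Delta(\hat u,u^*)\le4\Bigl(\frac1{10}+\sqrt{3/J}\Bigr)^2+\frac2J\le0.09.
\]
By the Cauchy--Schwarz inequality, $\E\ip{\omega}{\hat u}\ge(\sqrt{2/\pi}-0.6)d\ge d/6$. The algorithm that outputs $\hat u/\sqrt d$ is $(\epz,\delta)$-differentially private. Applying Lemma~\ref{lm:finger} to it, with $\theta=0$, $\alpha=1$, and $T$ the identity on $\R^d$, gives $\sqrt d/6\le6n\epz/\nu$. Hence $n\ge J^{-2J-3}\sqrt m/(36\epz)\ge J^{-3J}\sqrt m/\epz$.
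\end{proof}

\section{A Mechanism for Nearly Integral Inner Products}

In this section we show that inner products that stay close to a discrete set can be released at a cost that depends on neither the dimension nor the size of the universe.

\begin{theorem}\label{thm:integral}
Let $q\ge2$ be an integer. Let $(a_x)_{x\in\uni}$ and $(a'_y)_{y\in\uni}$ be vectors of norm at most $1$, such that each number $q\ip{a_x}{a'_y}$ is within $1/4$ of an integer $I(x,y)$. Let $0<\beta\le1/2$ and $n\ge(q\log(1/\delta)/(\beta\epz))^C$. Then there is an $(\epz,\delta)$-differentially private algorithm that, on input $(y_1,\ldots,y_n)$, estimates the numbers
\[
\frac1n\sum_{i=1}^n\frac{I(x,y_i)}q,\qquad x\in\uni,
\]
with expected maximum error at most $\beta$.
\end{theorem}

\begin{proof}
For each integer $t$ with $-q<t\le q$, let $\mathcal H_t$ be the class of functions $y\mapsto\mathbf 1[I(x,y)\ge t]$, indexed by $x\in\uni$. The vectors $(a_x,(t-\frac12)/q)$ and $(a'_y,-1)$ have norm at most $\sqrt2$. Their inner product is at least $1/(4q)$ if $I(x,y)\ge t$, and at most $-1/(4q)$ otherwise. The perceptron algorithm therefore makes at most $64q^2$ mistakes on $\mathcal H_t$. The same holds for the dual class, so both have Littlestone dimension at most $64q^2$.

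Apply Theorem~\ref{thm:sanitize} and the remark after it to each of the $2q$ classes, with privacy parameters $(\frac{\epz}{2q},\frac{\delta}{2q})$ and expected maximum error $\beta/2$. The theorem follows from composition and the identity
\[
\frac{I(x,y)}q=-1+\frac1q\sum_{t=-q+1}^{q}\mathbf 1[I(x,y)\ge t].\qedhere
\]
\end{proof}

\section{From Satisfiability to Correlated Records}\label{sect:reduction}

In this section we construct the universe. Fix a constant integer $r\ge1000$. Given a 3CNF formula with $k$ clauses, let $s$ be the least power of two with $s^{r^2+1}\ge3k$, and set
\[
h=s^r,\qquad D=h/s,\qquad d=6rh,\qquad q=h^{30},\qquad b=\frac{D^r}{q^{25}}=h^{r-751},\qquad\eta=q^{-5/4}.
\]
We assume that $k$ is sufficiently large in terms of $r$, and allow the $O(\cdot)$ notation to depend on $r$. Note that $h^r=O(k^{r^2/(r^2+1)})$. Let $\F=\F_q$, a field of characteristic two. For two functions $x,y$ on $\F^r$, let $\agr(x,y)$ be the fraction of points at which they agree. The main result of this section is the following.

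\begin{theorem}\label{thm:reduction}
In randomized time $\exp(O(h^r\log^2h))$, one can compute a set $\uni$ of functions $\F^r\to\F^{w+1}$, where $w=O(\log h)$, and labels $\chi\colon\uni\to\{-1,1\}^b$, such that the following hold with probability $1-o(1)$.
\begin{enumerate}
\item For all $x,y\in\uni$, the number $\agr(x,y)$ is within $\eta$ of an integer multiple of $1/q$.
\item If the formula is satisfiable, then there are $2^b$ records, one with each label, any two of which have agreement at least $1/(2q)$.
\item If the formula is unsatisfiable, then $\sum_{x,y}p_xp_y\agr(x,y)\le2\eta$ for all weights $p_x\ge0$ that sum to at most $1$ and give total weight at most $q^{-7}$ to each label.
\end{enumerate}
\end{theorem}

We begin by turning the formula into a system of polynomial identities. We write points of $\F^{r+1}$ as $z=(u,y)$, with $u\in\F^r$ and $y\in\F$. The unknown is a tuple $W=(W_1,\ldots,W_w)$ of polynomials in $z$, and there are two kinds of constraints.
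\begin{itemize}
\item A \emph{shift constraint} has the form $W_{a'}(u,y)=W_a(u+e,y+e')$, where $e\in\F^r\setminus\{0\}$ and $e'\in\F$.
\item A \emph{point constraint} has the form $\Psi(z,W(z))=0$. Here $\Psi$ is a polynomial of total degree at most $d$ in $z$, and at most $3$ in the remaining variables.
\end{itemize}

\begin{lemma}\label{lm:arith}
In polynomial time one can compute a system of constraints, including at least one shift constraint, with $w=O(\log h)$ and the following properties. If the system has a solution, then the formula is satisfiable. If the formula is satisfiable, then there is a solution of degree at most $3h$ in each $u_i$ and at most $3s$ in $y$.
\end{lemma}

\begin{proof}
Let $H,H_0\subseteq\F$ be additive subgroups of sizes $h$ and $s$, and let $B=H^r\times H_0$. Then $B$ is a vector space over $\F_2$ of dimension $\lambda=O(\log h)$, and $|B|\ge3k$. Choose a basis $e_1,\ldots,e_\lambda$ of $B$ in which every vector has a nonzero $u$-part.

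Assign the $3k$ occurrences of literals to distinct points of $B$. Let $\sigma(z)\in\{0,1\}$ be the value that makes the literal at $z$ true, with $\sigma=0$ at unused points. Let $\pi_1$ cyclically permute the occurrences of each variable, and let $\pi_2$ cyclically permute the three occurrences in each clause. Both fix the unused points. The formula is satisfiable if and only if some $A\colon B\to\F$ satisfies
\begin{equation}\label{eq:csp}
A(z)=A(\pi_1z)\qquad\text{and}\qquad\prod_{i=0}^2\bigl(A(\pi_2^iz)-\sigma(\pi_2^iz)\bigr)=0\qquad\text{for all }z\in B.
\end{equation}

By Bene\v{s} routing~\cite{Ben65}, each $\pi\in\{\pi_1,\pi_2,\pi_2^2\}$ can be efficiently written as $\tau_1\circ\cdots\circ\tau_{2\lambda-1}$, where $\tau_t(z)=z+\beta_t(z)e_{i_t}$ and $\beta_t\colon B\to\{0,1\}$. For each such $\pi$, set $A_0=A$ and introduce unknowns $A_t,A'_t$ with
\begin{equation}\label{eq:routing}
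A'_t(z)=A_{t-1}(z+e_{i_t}),\qquad A_t(z)=(1-\beta_t(z))A_{t-1}(z)+\beta_t(z)A'_t(z).
\end{equation}
These equations force $A_{2\lambda-1}=A\circ\pi$ on $B$. Substituting into~\eqref{eq:csp}, we obtain equations in which all unknowns are evaluated at the same point.

Extend every function on $B$ to the unique polynomial of degree less than $h$ in each $u_i$ and less than $s$ in $y$. The first equation in~\eqref{eq:routing} becomes a shift constraint. Every other equation says that some polynomial $E$, of degree at most $3h$ in each $u_i$ and at most $3s$ in $y$, vanishes on $B$. Let $Z_i$ be the monic univariate polynomial whose roots form the $i$-th factor of $B$. By successive division, $E$ vanishes on $B$ if and only if $E=\sum_iZ_i(z_i)Q_i(z)$ for some polynomials $Q_i$, and these can be chosen with the same degree bounds as $E$. We add the $Q_i$ as unknowns, and impose this identity as a point constraint. Any solution of the resulting system, whatever its degree, restricts on $B$ to a solution of~\eqref{eq:csp}.
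\end{proof}

Next we choose the hypersurfaces, which will be graphs $y=f(u)$. Let $\mathcal V$ be the space of polynomials in $u$ of degree less than $D$ in each variable. For every label in $\{-1,1\}^b$, choose a polynomial from $\mathcal V$ uniformly and independently. We call these polynomials \emph{views}.

\begin{lemma}\label{lm:views}
With probability $1-o(1)$, the following hold.
\begin{enumerate}
\item The difference of any two views is irreducible. In particular, it is not constant.
\item Let $f_1,\ldots,f_4$ be distinct views, and let $e\in\F^r\setminus\{0\}$. For a uniformly random $u\in\F^r$, the tuple $(f_i(u),f_i(u+e))_{i\le4}$ takes each value in $\F^8$ with probability between $\frac12q^{-8}$ and $2q^{-8}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference of two views is uniform in $\mathcal V$, which has dimension $D^r$. We count products of two nonconstant polynomials whose degrees in $u_i$ are $a_i-1$ and $a'_i-1$, where $a_i+a'_i\le D+1$. There are at most $q^{\prod a_i+\prod a'_i}$ such products, and we may assume $\prod a_i\ge\prod a'_i$.

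If $\prod a_i\le D^r/3$, then the exponent is at most $2D^r/3$. Otherwise every $a_i$ exceeds $D/3$, so $j=\max_ia'_i-1$ satisfies $1\le j<2D/3$. In this case $\prod a_i\le(D-j)D^{r-1}$, and
\[
\prod a'_i\le(j+1)^r\le2j(3D/4)^{r-1}\le jD^{r-1}/2.
\]
In both cases the exponent is at most $D^r-D^{r-1}/2$. So a given difference is constant or reducible with probability at most $2D^{2r}q^{-D^{r-1}/2}$. Since $b\le D^{r-1}$, a union bound over the $4^b$ pairs proves the first claim.

For the second claim, fix four labels, a shift $e$, and a value in $\F^8$. Let $X$ be the fraction of points $u$ at which the tuple takes this value. Then $\E X^t$ is the probability that it does so at $t$ independent random points. Reveal these points one at a time. Let $V\subseteq\mathcal V^*$ be the span of the evaluation functionals at the earlier points and at their shifts by $e$. Call the next point $u$ \emph{fresh} if the evaluations at $u$ and $u+e$ are linearly independent modulo $V$. At a fresh point, the tuple is uniform in $\F^8$ conditionally on all earlier values.

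Choose additive subgroups $G_i\subseteq\F$ of size $D$ such that $G=G_1\times\cdots\times G_r$ contains $e$. The evaluations at the points of a coset of $G$ form a basis of $\mathcal V^*$, and the coset splits into pairs $\{u,u+e\}$. Each pair that is not fresh spans a nonzero vector of $V$, and these vectors are linearly independent. As $\dim V\le2t$, at most $4t$ points of each coset are not fresh. Hence
\[
\E X^t\le\bigl(q^{-8}+4t/D^r\bigr)^t.
\]
Take $t=D^r/(16q^{16})$. By Markov's inequality,
\[
\Pr\bigl[X>q^{-8}+\tfrac12q^{-16}\bigr]\le\Bigl(\frac{1+q^{-8}/4}{1+q^{-8}/2}\Bigr)^t\le e^{-tq^{-8}/8}=e^{-qb/128}.
\]
We take a union bound over the at most $2^{4b}q^{r+8}$ choices. Finally, if $q^8$ probabilities sum to one and each is at most $q^{-8}+\frac12q^{-16}$, then each is at least $\frac12q^{-8}$.
\end{proof}

From now on we assume that the conclusions of Lemma~\ref{lm:views} hold. In particular, any $j$ independent affine conditions on the eight values hold simultaneously with probability between $\frac12q^{-j}$ and $2q^{-j}$.

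\begin{defn}
A \emph{record} is a pair $x=(f,P)$, where $f$ is a view and $P=(P_1,\ldots,P_w)$ is a tuple of polynomials in $u$ of degree at most $6h$ in each variable, such that:
\begin{enumerate}
\item for each point constraint, $\Psi(u,f(u),P(u))=0$ for all $u\in\F^r$;
\item for each shift constraint, $P_{a'}(u)=P_a(u+e)$ for all $u\in\F^r$ with $f(u+e)=f(u)+e'$.
\end{enumerate}
We regard $x$ as the function $u\mapsto(f(u),P(u))$, and let $\chi(x)$ be the label of $f$. Two records $(f,P)$ and $(f',P')$ are \emph{adjacent} if $f\ne f'$ and $f-f'$ divides every coordinate of $P-P'$.
\end{defn}

All polynomials in a record have total degree at most $d$. The next two lemmas show that adjacency is nearly transitive, and that a large clique yields a satisfying assignment.

\begin{lemma}\label{lm:transitive}
If two records have different views and are not adjacent, then their agreement is at most $d^2/q^2$, and their common neighbors use fewer than $4d^2$ views.
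\end{lemma}

\begin{proof}
Let the records be $(f,P)$ and $(f',P')$. The irreducible polynomial $f-f'$ does not divide some coordinate of $P-P'$, so Theorem~\ref{thm:langweil} gives the bound on the agreement.

If $(f'',P'')$ is a common neighbor, then $P=P''=P'$ on the set where $f=f'=f''$. So this set is contained in the agreement set of the two records. It has density at least $\frac12q^{-2}$, and the sets for two different views $f''$ intersect in density at most $2q^{-3}$. The union of $4d^2$ such sets would have density at least $2d^2/q^2-16d^4/q^3>d^2/q^2$, which is impossible.
\end{proof}

\begin{lemma}\label{lm:clique}
If there are $q^2/4$ pairwise adjacent records, then the formula is satisfiable.
\end{lemma}

\begin{proof}
We first prove an interpolation statement. Let $f_i$ be distinct views, and let $P^i$ be tuples of polynomials of total degree at most $t$, such that $f_i-f_j$ divides $P^i-P^j$ for all $i\ne j$. We claim that there is a tuple $W$ of total degree at most $(t+1)d$ with $W(u,f_i(u))=P^i(u)$ for all $i$.

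We use induction on $t$. For $t=-1$ all the $P^i$ are zero, and we take $W=0$. For the inductive step, set $R^i=(P^i-P^1)/(f_i-f_1)$ for $i\ge2$. These tuples have total degree at most $t-1$. For distinct $i,j\ge2$,
\[
(f_i-f_1)(R^i-R^j)\equiv P^i-P^j\equiv0\pmod{f_i-f_j}.
\]
The polynomial $f_i-f_j$ is irreducible. It does not divide $f_i-f_1$, because $f_i=f_j$ holds with probability at least $1/(2q)$, while $f_i=f_j=f_1$ holds with probability at most $2/q^2$. Therefore it divides $R^i-R^j$. By induction, some $W'$ interpolates the $R^i$, and $W=P^1+(y-f_1)W'$ proves the claim.

Applying the claim to the clique, we get a tuple $W$ of total degree at most $2d^2$. We show that it solves the system of Lemma~\ref{lm:arith}. Fix a shift constraint, and for each view $f$ in the clique let
\[
\Gamma_f=\{(u,f(u)):f(u+e)=f(u)+e'\}\subseteq\F^{r+1}.
\]
By the definition of a record, $W$ satisfies this shift constraint and all point constraints at every point of $\Gamma_f$. Each $\Gamma_f$ has density at least $\frac12q^{-2}$, and any two of them intersect in density at most $2q^{-4}$. So their union has density at least $\frac18-\frac1{16}=\frac1{16}$. After substituting $W$, each constraint is a polynomial equation of total degree at most $7d^2<q/16$. By the Schwartz--Zippel lemma, it holds identically. The shift constraint was arbitrary, so $W$ is a solution.
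\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $\uni$ be the set of all records. There are $2^bq^{w(6h+1)^r}=\exp(O(h^r\log^2h))$ candidate pairs $(f,P)$, and each can be checked in time polynomial in $k$.

We prove the first property. It is clear when $x=y$. Otherwise, let $G$ be the greatest common divisor of the coordinates of $x-y$, and let $I$ be the number of its distinct irreducible factors that are absolutely irreducible. The agreement set is the union of the zero sets of these $I$ factors, the zero sets of the other irreducible factors of $G$, and the common zeros of $(x-y)/G$. There are at most $d$ factors in all. By Theorem~\ref{thm:langweil}, each set of the last two kinds has density at most $d^2/q^2$, and so does the intersection of any two sets of the first kind. The third part of that theorem now gives
\[
\Bigl|\agr(x,y)-\frac Iq\Bigr|\le d^3q^{-3/2}+8d^6q^{-2}\le\eta.
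\]

For the second property, let $W$ be the low-degree solution from Lemma~\ref{lm:arith}. For every view $f$, the tuple $W(u,f(u))$ has degree at most $3h+3sD=6h$ in each variable, and together with $f$ it forms a record. The records for $f$ and $f'$ agree wherever $f=f'$, which is on at least a $1/(2q)$ fraction of points.

For the third property, write $x\sim y$ for adjacency. Let $\deg(x)=\sum_{y\sim x}p_y$ and $\Theta=\sum_xp_x\deg(x)$. Let $\Sigma$ be the total weight $\sum p_xp_yp_{y'}$ of the triples with $y\sim x\sim y'$ and $y\not\sim y'$. Pairs $y,y'$ with the same view contribute at most $q^{-7}$ to $\Sigma$. By Lemma~\ref{lm:transitive}, the other pairs contribute at most $4d^2q^{-7}$. Hence $\Sigma\le q^{-6}$.

On the other hand, suppose $\deg(x)>0$, and draw $q^2$ neighbors of $x$ independently, with probabilities proportional to $p$. By Lemma~\ref{lm:clique}, some two of the draws are not adjacent. So two random neighbors of $x$ are non-adjacent with probability at least $q^{-4}$, and
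\[
\Sigma\ge q^{-4}\sum_xp_x\deg(x)^2\ge q^{-4}\Theta^2.
\]
It follows that $\Theta\le1/q$. Adjacent records have different views, so their agreement is at most $2/q$. Splitting the pairs into those with the same view, the adjacent ones, and the rest, we obtain
\[
\sum_{x,y}p_xp_y\agr(x,y)\le q^{-7}+\frac{2\Theta}q+\frac{d^2}{q^2}\le2\eta.\qedhere
\]
\end{proof}

\section{From Correlated Records to Query Release}

It remains to define queries on the universe of Theorem~\ref{thm:reduction}. We keep the parameters of Section~\ref{sect:reduction}, and assume that the conclusions of that theorem hold. We may assume that $\uni$ is nonempty, since otherwise the formula is unsatisfiable.

Let $m=h^rq^3=h^{r+90}$. Partition $\{1,\ldots,m\}$ into $b$ blocks of equal size, and let $t(i)$ be the block containing $i$. For each $i$, independently choose a uniformly random point $u^i\in\F^r$ and a uniformly random function $\sigma_i\colon\F^{w+1}\to\{-1,1\}$. The workload $\quer$ consists of the queries
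\[
\psi_i(x)=F_i(x)\,\chi(x)_{t(i)},\qquad\text{where }F_i(x)=\sigma_i(x(u^i)).
\]
We have $\E F_i(x)F_i(y)=\agr(x,y)$. Moreover, $m\eta^2=h^r\sqrt q$ is much larger than $\log|\uni|$. By Hoeffding's inequality, with probability $1-o(1)$ all $x,y\in\uni$ satisfy
\begin{equation}\label{eq:sampled}
\Bigl|\frac1m\sum_iF_i(x)F_i(y)-\agr(x,y)\Bigr|\le\eta,\qquad
\Bigl|\ip{v_x}{v_y}-\frac{\ip{\chi(x)}{\chi(y)}}b\agr(x,y)\Bigr|\le\eta.
\end{equation}
We assume~\eqref{eq:sampled} in the next two lemmas.

\begin{lemma}\label{lm:yes}
If the formula is satisfiable and $\delta\le\epz/m$, then
\[
\scz\Bigl(\quer,\frac1{6\sqrt q}\Bigr)\ge\frac{\sqrt{b/q}}{30\epz}.
\]
\end{lemma}

\begin{proof}
For each $\xi\in\{-1,1\}^b$, let $x_\xi$ be the record with label $\xi$ given by Theorem~\ref{thm:reduction}. Let $\overline F_i$ be the average of $F_i(x_\xi)$ over $\xi$, and let $\kappa=\frac1m\sum_i\overline F_i^{\,2}$. By~\eqref{eq:sampled}, we have $\kappa\ge\frac1{2q}-\eta\ge\frac1{4q}$.

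Define $T\colon\R^m\to\R^b$ by $(Tv)_t=m^{-1/2}\sum_{i:t(i)=t}\overline F_iv_i$. Its rows have disjoint supports, so $\|T\|\le b^{-1/2}$ and $\|T\|_F=\sqrt\kappa$. Let $g$ be a standard Gaussian in $\R^b$. The vector $\xi=\sign(g)$ is uniform and independent of the magnitudes $|g_t|$. Therefore the set $S=\{v_x:x\in\uni\}$ satisfies
\[
\ell^*(TS)\ge\E\ip{g}{Tv_{x_\xi}}=\frac1m\sum_i\overline F_i\,\E\bigl[|g_{t(i)}|\,F_i(x_\xi)\bigr]=\sqrt{2/\pi}\,\kappa.
\]
The hypotheses of Theorem~\ref{thm:width} hold with $\alpha=1/(6\sqrt q)$, and it gives the claimed bound.
\end{proof}

\begin{lemma}\label{lm:no}
If the formula is unsatisfiable, then for every $n\ge(q\log(1/\delta)/\epz)^C$ there is an $(\epz,\delta)$-differentially private mechanism for $\quer$ with average error at most $q^{-3/5}$. The constant $C$ does not depend on $r$.
\end{lemma}

\begin{proof}
Let $\db=(y_1,\ldots,y_n)$ and $\tau=q^{-7}$. The mechanism first applies Fact~\ref{fact:heavy} with privacy parameters $(\epz/2,\delta/2)$, and obtains a set $\Lambda$ of at most $2/\tau$ labels. Write $\avgdb=\theta_1+\theta_2$, where $\theta_1=\frac1n\sum_{i:\chi(y_i)\in\Lambda}v_{y_i}$. Every label outside $\Lambda$ has frequency less than $\tau$. Hence~\eqref{eq:sampled} and the third part of Theorem~\ref{thm:reduction} give $\|\theta_2\|_2^2\le3\eta$.

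To estimate $\theta_1$, let $a_x$ be the indicator vector of the graph of the function $x$, scaled to unit length. Then $\ip{a_x}{a_y}=\agr(x,y)$. By the first part of Theorem~\ref{thm:reduction}, $q\ip{a_x}{a_y}$ is within $q\eta\le1/4$ of an integer $I(x,y)$. For each $\xi\in\Lambda$, the mechanism applies Theorem~\ref{thm:integral} with $a'_y=a_y\mathbf 1[\chi(y)=\xi]$, with privacy parameters $(\epz\tau/4,\delta\tau/4)$, and with $\beta=\eta\tau/2$. By composition, all these steps together are $(\epz,\delta)$-differentially private, and the stated bound on $n$ suffices for each of them.

Multiply the estimate for the pair $(x,\xi)$ by $\ip{\chi(x)}{\xi}/b$, and sum over $\xi\in\Lambda$. The resulting numbers $L_x$ estimate
\[
\frac1n\sum_{i:\chi(y_i)\in\Lambda}\frac{\ip{\chi(x)}{\chi(y_i)}}b\cdot\frac{I(x,y_i)}q
\]
with expected maximum error at most $\eta$. By~\eqref{eq:sampled}, the displayed quantity is within $2\eta$ of $\ip{v_x}{\theta_1}$. So $M=\max_x|L_x-\ip{v_x}{\theta_1}|$ satisfies $\E M\le3\eta$.

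The mechanism outputs a point $\hat\theta$ of the sensitivity polytope $K$ that minimizes $\max_x|L_x-\ip{v_x}{\hat\theta}|$. Since $\theta_1\in K$, we have $|\ip{v_x}{\hat\theta-\theta_1}|\le2M$ for every $x$. Since $\hat\theta-\theta_1\in2K$, this implies $\|\hat\theta-\theta_1\|_2^2\le4M$. The average error is therefore at most $\sqrt{12\eta}+\sqrt{3\eta}\le6q^{-5/8}\le q^{-3/5}$.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C$ be the constant from Lemma~\ref{lm:no}, and set $\alpha=q^{-3/5}=h^{-18}$. Recall that $m=h^{r+90}$, so $\log|\uni|\le m$. If the constant $r$ is large enough in terms of $\gamma$, then for all large $k$,
\[
\alpha\ge m^{-\gamma},\qquad q^C=h^{30C}\le m^\gamma,\qquad\frac{\sqrt{b/q}}{30}=\frac{h^{(r-781)/2}}{30}\ge m^{1/2-\gamma}.
\]
Let $c=1/(2r^2)$. Then $m^c\alpha\le h^{-17}\le1/(6\sqrt q)$. By Lemmas~\ref{lm:yes} and~\ref{lm:no}, with probability $1-o(1)$ the pair $(\quer,\alpha)$ is in the hard case if the formula is satisfiable, and in the easy case if it is not.

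The running time of the reduction and the size $N$ of the workload are both $\exp(O(h^r\log^2h))$, where $h^r=O(k^{r^2/(r^2+1)})$. An algorithm that distinguishes the two cases in time $\exp((\log N)^{1+c})$ would therefore decide satisfiability, with bounded error, in time
\[
\exp\Bigl(k^{\frac{r^2+1/2}{r^2+1}+o(1)}\Bigr).
\]
This contradicts Hypothesis~\ref{hyp}.
\end{proof}

\end{document}
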